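\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{cite, hyperref}
\usepackage[a4paper, top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\B{\mathrm{B}}
\def\E{\mathbb{E}}
\def\Re{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

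\begin{document}
\title{\textbf{An optimal Osgood criterion for stochastic Volterra equations in Banach spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that stochastic Volterra equations with random functional coefficients are well-posed under a kernel-dependent Osgood condition and a matching superlinear growth condition. This extends Kalinin's theorem for Lipschitz coefficients of affine growth, and it needs no monotonicity, regular variation or extra integrability of the kernels. For arbitrary convolution kernels both conditions are also necessary, up to constant multiples of the coefficients. The main tool is a Bihari inequality in which the Osgood integral is replaced by the shortest duration of a chain of levels.
\end{abstract}

\section{Introduction}

For ordinary differential equations, Osgood's integral decides which moduli of continuity guarantee uniqueness and which growth bounds exclude explosion. For Volterra equations the answer depends on the kernel, because a singular kernel lets a small perturbation feed back on itself faster. In the stochastic case there are two kernels, and they act through different norms. The purpose of this paper is to find the criterion that takes the place of Osgood's in this situation.

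Throughout, $I=[0,T]$ with $T>0$, $p\geq 2$ and $E$ is a separable $2$-smooth Banach space. We work on a probability space $(\Omega,\mathcal{F},\P)$ with a filtration $\mathbb{F}$ satisfying the usual conditions and a sequence $W=(W^{(j)})_{j\in\N}$ of independent $\mathbb{F}$-Brownian motions. The radonifying operators from $\ell^{2}$ to $E$ form the space $\cL_{2}(\ell^{2},E)$ with norm $|\cdot|_{2}$. Given a progressively measurable process $\xi$, we study the equation
\begin{equation}\label{eq:SVE}
X_{t}=\xi_{t}+\int_{0}^{t}\B_{t,s}(X_{s})\dd s+\int_{0}^{t}\Sigma_{t,s}(X_{s})\dd W_{s}\quad\text{a.s.}
\end{equation}
for $t\in I$, which was introduced by Kalinin~\cite{Kal26}. The maps $\B$ and $\Sigma$ are defined on $I\times I\times\Omega\times\cL^{p}(\Omega,E)$ and take values in $E$ and $\cL_{2}(\ell^{2},E)$. They act on the random vector $X_{s}$ as a whole, so controlled and distribution-dependent coefficients are included. Non-compact time intervals are covered by pasting solutions together.

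The main result of~\cite{Kal26}, Theorem~2.24, gives a unique solution with essentially bounded $p$th moments if the coefficients are Lipschitz continuous and of affine growth in $\cL^{p}(\Omega,E)$. We replace both hypotheses by optimal ones. Our contributions are the following:
\begin{enumerate}[label=(\arabic*), topsep=3pt, itemsep=0pt]
\item To a nonlinear bound on the coefficients we attach a \emph{passage time} $\tau(a,b)$ between two levels, the analogue of $\int_{a}^{b}\mathrm{d}x/\rho(x)$ for a modulus $\rho$. Proposition~\ref{pr:Bihari} is the corresponding \emph{Bihari inequality for arbitrary kernels}.

\item Theorem~\ref{th:1} gives \emph{existence, uniqueness, stability and a Picard error estimate} if $\tau(0+,b)=\infty$ for the local moduli of continuity and $\tau(a,\infty)=\infty$ for the growth bound. For every pair of kernels admitted in~\cite[Theorem~2.24]{Kal26}, some non-Lipschitz modulus is allowed. Theorem~\ref{th:2} treats unbounded moment functions.

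\item Theorems~\ref{th:3} and~\ref{th:4} show that \emph{both conditions are necessary for all convolution kernels}, up to constant factors. The uniqueness condition is necessary even for equations in $\ell^{2}$ whose coefficients are non-random and do not depend on the law.
\end{enumerate}

Banach-valued equations with singular kernels and globally or locally Lipschitz coefficients were solved by Zhang~\cite{Zha10}. The work on strong solutions to distribution- and path-dependent equations with singular kernels in~\cite{LiuGao23, ProSch25, GnaPag26} also rests on Lipschitz conditions, while continuity suffices for weak existence~\cite{BerPro26}. The closest stochastic result beyond the Lipschitz case that we know is due to Wang~\cite{Wan08}. In that approach the kernel is removed by H\"older's inequality and Bihari's lemma~\cite{Bih56} is applied. This requires extra integrability and misses the critical moduli, see Example~\ref{ex:fractional}. For constant kernels our criterion becomes the condition of Watanabe and Yamada~\cite{WatYam71} for multidimensional stochastic differential equations.

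The deterministic equation $u=k\ast g(u)$ has a long history. Necessary and sufficient conditions for non-trivial solutions go back to Gripenberg~\cite{Gri81} for kernels of fractional type. Mydlarczyk treated log-convex and log-concave kernels~\cite{Myd96}, power nonlinearities~\cite{Myd01} and sums of Abel terms~\cite{Myd15}, and for blow-up we refer to~\cite{MalOkr07, BruYan13}. The idea of testing such equations by series in the inverse of the integrated kernel belongs to this literature, see in particular~\cite{BusOkr90, Okr91, MalOkr07}. Our passage time is an infimum over series of this kind. To our knowledge, the new point is that this infimum also bounds solutions from above, with no assumption on the shape of the kernel.

For scalar equations with a fractional kernel and no dependence on the law, a different mechanism gives uniqueness for certain H\"older diffusion coefficients. This was shown by Mytnik and Salisbury~\cite{MytSal15}, and Xiong and Zheng~\cite{XioZhe26} and Huber~\cite{Hub26} recently proved that their exponent cannot be lowered. These results neither imply nor follow from ours. Theorem~\ref{th:3} shows that no such gain is available for McKean--Vlasov equations or in Hilbert space.

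As an illustration, let $\alpha,H>0$, write $\cL(Y)$ for the law of $Y$ and consider
\begin{equation*}
\B_{t,s}(Y)=(t-s)^{\alpha-1}b(s,Y,\cL(Y)),\quad \Sigma_{t,s}(Y)=(t-s)^{H-\frac12}\sigma(s,Y,\cL(Y)).
\end{equation*}
Suppose that $b$ and $\sigma$ are Borel and that $b(\cdot,0,\delta_{0})$ and $\sigma(\cdot,0,\delta_{0})$ are bounded. Let multiples of the increasing concave functions $\rho_{1}$ and $\rho_{2}$ be their moduli of continuity in the state and in the $p$th Wasserstein distance, uniformly in $s$. Then we obtain three assertions:
\begin{enumerate}[label=(\roman*), itemsep=0pt]
\item The equation is well-posed if
\begin{equation}\label{eq:fractional test}
\int_{0}^{1}\frac{1}{(\rho_{1}(a)/a)^{1/\alpha}+(\rho_{2}(a)/a)^{1/H}}\,\frac{\mathrm{d}a}{a}=\infty.
\end{equation}
\item If this integral is finite, then some equation of this form in $E=\ell^{2}$, with no dependence on the law, has two solutions.
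\item If $\rho_{i}(a)=a\log(1/a)^{\gamma_{i}}$ near $0$, then~\eqref{eq:fractional test} holds exactly when $\gamma_{1}\leq\alpha$ and $\gamma_{2}\leq H$.
\end{enumerate}

Section~\ref{se:2} introduces passage times and states the main results. Section~\ref{se:3} contains the nonlinear Volterra inequalities, and Section~\ref{se:4} supplies two facts on chains. The results of Section~\ref{se:2} are proved in Section~\ref{se:5}.

\section{Preliminaries and main results}\label{se:2}

Monotonicity is meant in the weak sense, and $0\cdot\infty:=0$. For a random vector $Y$ in $E$ or $\cL_{2}(\ell^{2},E)$ we denote its $L^{p}$-norm by $\|Y\|_{p}$. For a process $X$ we write $\|X\|_{p}$ for the function $t\mapsto\|X_{t}\|_{p}$. By the Burkholder--Davis--Gundy inequality in $2$-smooth spaces~\cite{Ond04} and Minkowski's inequality, there is $w_{p}>0$ such that
\begin{equation}\label{eq:BDG}
\bigg\|\int_{0}^{t}V_{s}\dd W_{s}\bigg\|_{p}\leq w_{p}\bigg(\int_{0}^{t}\|V_{s}\|_{p}^{2}\dd s\bigg)^{\frac12}
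\end{equation}
for all $t\in I$ and progressively measurable $V$ for which the right-hand side is finite.

\subsection{Gauges and their passage times}\label{se:2.1}

A \emph{kernel} is a $[0,\infty]$-valued Borel function on $\{(t,s)\,|\,0\leq s<t\leq T\}$. Following~\cite{Kal26}, for $i\in\{1,2\}$ we write $k\in\cK_{\infty}^{i}$ if the first of the conditions
\begin{equation*}
\esssup_{t\in I}\int_{0}^{t}k(t,s)^{i}\dd s<\infty,\qquad\lim_{\delta\downarrow0}\,\esssup_{t\in I}\int_{(t-\delta)^{+}}^{t}k(t,s)^{i}\dd s=0
\end{equation*}
holds, and $k\in\cK^{i}$ if both do. The classes $\hat{\cK}_{\infty}^{i}$ and $\hat{\cK}^{i}$ are defined in the same way with essential suprema over $s$ of $\int_{s}^{T}k(t,s)^{i}\dd t$ and $\int_{s}^{(s+\delta)\wedge T}k(t,s)^{i}\dd t$.

\begin{Definition}\label{de:gauge}
A \emph{gauge} $\lambda$ consists of two $[0,\infty]$-valued Borel functions $\lambda_{1}(t,s,a)$ and $\lambda_{2}(t,s,a)$ of $0\leq s<t\leq T$ and $a\geq0$ that increase in $a$, and an increasing homeomorphism $\varphi$ of $I$, such that
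\begin{equation*}
\Phi_{\lambda}(h,a):=\esssup_{t\in I}\bigg[\int_{I_{t,h}}\lambda_{1}(t,s,a)\dd s+w_{p}\bigg(\int_{I_{t,h}}\lambda_{2}(t,s,a)^{2}\dd s\bigg)^{\frac12}\bigg]
\end{equation*}
is finite for all $h,a\geq0$. Here, $I_{t,h}:=\{s\in[0,t[\,\,|\,\varphi(t)-\varphi(s)\leq h\}$. The gauge is \emph{sublinear} if both functions $\lambda_{i}(t,s,a)/a$ decrease in $a>0$, and \emph{superlinear} if both increase.
\end{Definition}

The clock $\varphi$ is the identity unless stated otherwise. The function $\Phi_{\lambda}$ increases in both variables and does not depend on $h\geq T$. Whatever the clock, $\Phi_{\lambda}(0+,a)=0$ holds exactly when $\lambda_{i}(\cdot,\cdot,a)\in\cK^{i}$ for $i\in\{1,2\}$. For a.e.~finite Borel functions $u\geq0$ on $I$ and $\eps>0$ we set
\begin{align*}
N_{\lambda}(u)(t)&:=\int_{0}^{t}\lambda_{1}(t,s,u(s))\dd s+w_{p}\bigg(\int_{0}^{t}\lambda_{2}(t,s,u(s))^{2}\dd s\bigg)^{\frac12},\\
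L_{\lambda,\eps}u(t)&:=\frac{1}{\eps}\int_{0}^{t}\lambda_{1}(t,s,\eps)u(s)\dd s+\frac{w_{p}}{\eps}\bigg(\int_{0}^{t}\lambda_{2}(t,s,\eps)^{2}u(s)^{2}\dd s\bigg)^{\frac12}.
\end{align*}
Both operators are monotone, and $L_{\lambda,\eps}$ is subadditive and positively homogeneous.

\begin{Definition}\label{de:chain}
Let $c>0$ and $0<a<b$. A \emph{$c$-chain} from $a$ to $b$ consists of levels $a=a_{0}<\dots<a_{n}=b$ and durations $h_{1},\dots,h_{n}>0$ such that
\begin{equation*}
a_{k}\leq c\,\Phi_{\lambda}(h_{k},a_{k-1})\quad\text{for $k=1,\dots,n$.}
\end{equation*}
The \emph{passage time} $\tau_{\lambda,c}(a,b)\in[0,\infty]$ is the infimum of $h_{1}+\dots+h_{n}$ over all such chains. For $b\leq a$ we put $\tau_{\lambda,c}(a,b):=0$.
\end{Definition}

A chain can be \emph{restricted} to a subinterval $[a',b']$. One keeps the steps for which $]a_{k-1},a_{k}[$ meets $]a',b'[$, raises the first level to $a'$ and lowers the last one to $b'$. Hence, $\tau_{\lambda,c}(a,b)$ decreases in $a$ and increases in $b$, and the limits $\tau_{\lambda,c}(0+,b)$ and $\tau_{\lambda,c}(a,\infty)$ exist. Together with concatenation, this gives
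\begin{equation}\label{eq:triangle}
\tau_{\lambda,c}(a,b)\leq\tau_{\lambda,c}(a,a')+\tau_{\lambda,c}(a',b)\quad\text{for all $a,a',b>0$.}
\end{equation}
By using geometric levels, we also see for $\gamma>1$ that
\begin{equation}\label{eq:geometric}
\tau_{\lambda,c}(a,b)\leq nh\quad\text{if $\gamma^{n}a\geq b$ and $c\,\Phi_{\lambda}(h,x)\geq\gamma x$ for all $x\in[a,b]$.}
\end{equation}

\begin{Definition}\label{de:Osgood}
A sublinear gauge $\lambda$ is an \emph{Osgood gauge} if there is $c>1$ such that
\begin{equation*}
\tau_{\lambda,c}(0+,b)=\infty\quad\text{for all $b>0$.}
\end{equation*}
A superlinear gauge $\lambda$ with $\Phi_{\lambda}(0+,\cdot)=0$ is \emph{non-explosive} if there is $c>1$ such that
\begin{equation*}
\tau_{\lambda,c}(a,\infty)=\infty\quad\text{for all $a>0$.}
\end{equation*}
\end{Definition}

In either case we fix such a $c$, let $C$ be the constant of Proposition~\ref{pr:Bihari}, which depends only on $c$, and define
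\begin{equation}\label{eq:Theta}
\Theta_{\lambda}(\eps):=\sup\{b>0\,|\,\tau_{\lambda,c}(C\eps,b)\leq CT\}\quad\text{for $\eps>0$.}
\end{equation}
Then $\Theta_{\lambda}(0+)=0$ for an Osgood gauge, and $\Theta_{\lambda}$ is finite for a non-explosive one.

\begin{Example}[Linear and nearly linear gauges]\label{ex:linear}
(i) Let $\ell_{i}(t,s,a)=k_{i}(t,s)a$ with $k_{i}\in\cK_{\infty}^{i}$, so that $\Phi_{\ell}(h,a)=\kappa(h)a$ for an increasing function $\kappa$. If $c\kappa(h_{0})\leq1$ for some $h_{0}>0$, then each step of a $c$-chain lasts longer than $h_{0}$ and multiplies the level by at most $c\kappa(T)$. Thus, $\tau_{\ell,c}(0+,b)=\tau_{\ell,c}(a,\infty)=\infty$. In particular, $\ell$ is an Osgood gauge if $\kappa(0+)<1$. If $k_{i}\in\cK^{i}$, then every $c$ works and $\ell$ is non-explosive as well.\smallskip

\noindent(ii) Let $k_{i}\in\cK^{i}$ and $b_{0}:=1$. By~(i), we can choose $b_{n}\in\,]0,b_{n-1}/2]$ recursively such that $\tau_{\ell,2(n+1)}(b_{n},b_{n-1})\geq n$. The concave function $\rho(a):=\sum_{n=1}^{\infty}a\wedge b_{n}$ satisfies $\rho(a)\leq(n+1)a$ for $a\geq b_{n}$. So, $\lambda_{i}(t,s,a):=k_{i}(t,s)\rho(a)$ has $\tau_{\lambda,2}(b_{n},b_{n-1})\geq n$ and is an Osgood gauge, although $\rho(a)/a\to\infty$ as $a\downarrow0$.
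\end{Example}

\begin{Example}[Fractional gauges]\label{ex:fractional}
Let the gauge with $\lambda_{1}(t,s,a)=(t-s)^{\alpha-1}\rho_{1}(a)$ and $\lambda_{2}(t,s,a)=(t-s)^{H-1/2}\rho_{2}(a)$ be sublinear and non-zero, where $\alpha,H>0$. Then
\begin{equation*}
\Phi_{\lambda}(h,a)=\alpha^{-1}(h\wedge T)^{\alpha}\rho_{1}(a)+w_{p}(2H)^{-\frac12}(h\wedge T)^{H}\rho_{2}(a),
\end{equation*}
and the integral test of Proposition~\ref{pr:integral test} applies. The function $h_{c}$ appearing there is at least a multiple of $1/M$, where $M(a):=(\rho_{1}(a)/a)^{1/\alpha}+(\rho_{2}(a)/a)^{1/H}$. It is at most a multiple of $1/M$ wherever $M$ is large. As $M$ is monotone, $\tau_{\lambda,c}(0+,b)=\infty$ holds for all $b,c>0$ if and only if~\eqref{eq:fractional test} does. For superlinear gauges, the same integral over $[1,\infty[$ decides whether $\tau_{\lambda,c}(a,\infty)=\infty$ for all $a,c>0$.

For comparison, H\"older's inequality leads to bounds $\Phi_{\lambda}(h,a)\leq Kh^{1/m}\rho(a)$ and to the condition $\int_{0}^{1}x^{m-1}\rho(x)^{-m}\dd x=\infty$. For any sublinear gauge these imply ours, since each step of a chain then satisfies $(cK)^{m}h_{k}\geq\int_{a_{k-1}}^{a_{k}}mx^{m-1}\rho(x)^{-m}\dd x$. But for $\alpha<1$ and $H<\frac12$ H\"older's inequality needs $1/m<\alpha\wedge H$, which excludes the critical exponents $\gamma_{1}=\alpha$ and $\gamma_{2}=H$ of the introduction.

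Finally, if $\lambda_{i}(t,s,a)=g_{i}(s)\rho_{i}(a)$ with integrable $g_{1}$ and $g_{2}^{2}$, then a clock with derivative proportional to $1+g_{1}+g_{2}^{2}$ bounds $\Phi_{\lambda}$ by a multiple of the case $\alpha=1$, $H=\frac12$.
\end{Example}

\subsection{Volterra integrals, coefficients and solutions}\label{se:2.2}

Let $\mathcal{A}$ be the progressive $\sigma$-field on $I\times\Omega$. Under a moment condition, the next statement gives for every $t$ what~\cite[Proposition~2.9]{Kal26} gives for almost every $t$. Its proof is a standard argument for integrals with a parameter, compare~\cite{StrYor78}.

\begin{Proposition}\label{pr:integrals}
Let $U$ and $V$ be $\mathcal{B}(I)\otimes\mathcal{A}$-measurable maps with values in $E$ and $\cL_{2}(\ell^{2},E)$, and let $J$ be the Borel set of all $t\in I$ with
\begin{equation*}
M(t):=\int_{0}^{t}\|U_{t,s}\|_{p}\dd s+w_{p}\bigg(\int_{0}^{t}\|V_{t,s}\|_{p}^{2}\dd s\bigg)^{\frac12}<\infty.
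\end{equation*}
Then some progressively measurable process $Z$ satisfies $Z_{t}=\int_{0}^{t}U_{t,s}\dd s+\int_{0}^{t}V_{t,s}\dd W_{s}$ a.s.~and $\|Z_{t}\|_{p}\leq M(t)$ for every $t\in J$.
\end{Proposition}

We use the terminology of~\cite{Kal26}. Two processes are \emph{weak modifications} of each other if they agree a.s.~at almost every time, and uniqueness is understood in this sense. For $q\in[2,\infty]$ let $\cL^{q,p}$ be the space of all $E$-valued progressively measurable $X$ such that $\|X\|_{q,p}$, the $L^{q}(I)$-norm of $\|X\|_{p}$, is finite. It is complete, because by Minkowski's inequality an absolutely convergent series converges on a set in $\mathcal{A}$ of full measure and in the seminorm.

The coefficients $F\in\{\B,\Sigma\}$ are always assumed to be \emph{admissible}. This means two things for each progressively measurable $X$ with $X_{s}\in\cL^{p}(\Omega,E)$ for all $s$. The map $(t,s,\omega)\mapsto F_{t,s}(X_{s})(\omega)$ is $\mathcal{B}(I)\otimes\mathcal{A}$-measurable. Further, for every $t$, passing to a progressively measurable weak modification of $X$ leaves $F_{t,s}(X_{s})$ a.s.~unchanged for a.e.~$s$. If $\|X_{s}\|_{p}=\infty$ on a null set of times, we read $X_{s}$ as $0$ there.

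A \emph{solution} is a progressively measurable $X$ such that, for a.e.~$t\in I$, we have $\|X_{t}\|_{p}<\infty$, the integral $\int_{0}^{t}|\B_{t,s}(X_{s})|+|\Sigma_{t,s}(X_{s})|_{2}^{2}\dd s$ is a.s.~finite and~\eqref{eq:SVE} holds. It is \emph{regular} if this is true for every $t$.

We write $\Psi(X)$ for the process $Z$ of Proposition~\ref{pr:integrals} with $U_{t,s}=\B_{t,s}(X_{s})$ and $V_{t,s}=\Sigma_{t,s}(X_{s})$, provided that $J$ has full measure. The \emph{Picard sequence} started at $X^{(0)}$ is given by $X^{(n+1)}:=\xi+\Psi(X^{(n)})$, and we set $\Delta:=\|X^{(1)}-X^{(0)}\|_{p}$.

\subsection{Well-posedness with essentially bounded moments}\label{se:2.3}

For kernels $k_{1},k_{2}$, gauges $l,\lambda$ and all $0\leq s<t\leq T$ we consider the \emph{growth bounds}
\begin{equation}\label{eq:growth}
\begin{split}
\|\B_{t,s}(Y)\|_{p}&\leq k_{1}(t,s)+l_{1}(t,s,\|Y\|_{p}),\\
\|\Sigma_{t,s}(Y)\|_{p}&\leq k_{2}(t,s)+l_{2}(t,s,\|Y\|_{p})
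\end{split}
\end{equation}
and the \emph{continuity bounds}
\begin{equation}\label{eq:modulus}
\begin{split}
\|\B_{t,s}(Y)-\B_{t,s}(\tilde Y)\|_{p}&\leq\lambda_{1}(t,s,\|Y-\tilde Y\|_{p}),\\
\|\Sigma_{t,s}(Y)-\Sigma_{t,s}(\tilde Y)\|_{p}&\leq\lambda_{2}(t,s,\|Y-\tilde Y\|_{p}).
\end{split}
\end{equation}
We put $k_{0}(t):=\int_{0}^{t}k_{1}(t,s)\dd s+w_{p}(\int_{0}^{t}k_{2}(t,s)^{2}\dd s)^{1/2}$ and impose two conditions:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*, leftmargin=3em]
\item\label{co:1} There are $k_{1}\in\cK_{\infty}^{1}$, $k_{2}\in\cK_{\infty}^{2}$ and a non-explosive gauge $l$ such that~\eqref{eq:growth} holds for all $Y\in\cL^{p}(\Omega,E)$.
\item\label{co:2} For each $R>0$ there is an Osgood gauge $\lambda=\lambda^{R}$ such that~\eqref{eq:modulus} holds whenever $\|Y\|_{p}\vee\|\tilde Y\|_{p}\leq R$.
\end{enumerate}

\begin{Theorem}\label{th:1}
Assume~\eqref{co:1} and~\eqref{co:2}, and let $\xi,X^{(0)}\in\cL^{\infty,p}$. Then~\eqref{eq:SVE} has exactly one solution $X^{\xi}$ in $\cL^{\infty,p}$, and the Picard sequence converges to it in this space.

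Let $\eps_{0}>0$ bound $\|X^{(0)}\|_{\infty,p}$ and $\|\xi\|_{\infty,p}+\|k_{0}\|_{L^{\infty}}$, and set $R:=\Theta_{l}(\eps_{0})$ and $\lambda:=\lambda^{R}$. Then $\|X^{\xi}\|_{\infty,p}\leq R$ and the following holds:
\begin{enumerate}[(i)]
\item For all $\eps>0$ and $n\in\N$,
\begin{equation}\label{eq:error}
\|X^{(n)}-X^{\xi}\|_{p}\leq\Theta_{\lambda}(\eps)+\sum_{j=n}^{\infty}L_{\lambda,\eps}^{j}\Delta\quad\text{a.e.,}
\end{equation}
and the $L^{\infty}$-norms of the terms of the series decay geometrically.
\item If $\tilde\xi$ obeys the same bound as $\xi$, then for all $\eps>0$,
\begin{equation}\label{eq:stability}
\|X^{\xi}-X^{\tilde\xi}\|_{p}\leq\Theta_{\lambda}(\eps)+\sum_{j=0}^{\infty}L_{\lambda,\eps}^{j}\big((\|\xi-\tilde\xi\|_{p}-\eps)^{+}\big)\quad\text{a.e.}
\end{equation}
In particular, $\|\xi-\tilde\xi\|_{\infty,p}\leq\eps$ implies $\|X^{\xi}-X^{\tilde\xi}\|_{\infty,p}\leq\Theta_{\lambda}(\eps)$.
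\item If $\|\xi_{t}\|_{p}+k_{0}(t)+N_{l}(R)(t)<\infty$ for every $t\in I$, then $X^{\xi}$ can be chosen regular.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By Example~\ref{ex:linear}, the hypotheses of~\cite[Theorem~2.24]{Kal26} form the special case of linear gauges with kernels in $\cK^{1}$ and $\cK^{2}$. There, $L_{\lambda,\eps}$ does not depend on $\eps$, and letting $\eps\downarrow0$ turns~\eqref{eq:error} and~\eqref{eq:stability} into resolvent bounds of the kind given in~\cite{Kal26}. The H\"older continuity of paths in that theorem comes from~\cite[Lemma~5.4]{Kal26}, which uses only affine growth and regularity in time. Under those two assumptions it applies to our solutions without change.

The superlinear growth in~\eqref{co:1} is growth in $\|Y\|_{p}$, as it occurs for mean-field coefficients. It does not cover pointwise superlinear functions of the state.
\end{Remark}

\begin{Example}[Controlled and distribution-dependent coefficients]\label{ex:pointwise}
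Take the admissible coefficients of~\cite[Example~2.26]{Kal26}, that is, $\B_{t,s}(Y)=b(t,s,Y,\nu_{s},\cL(Y,\nu_{s}))$ with a $p$-fold integrable control $\nu$, and likewise $\Sigma$ with a map $\sigma$. Let $\mathcal{W}_{p}$ be the Wasserstein distance and $\lambda$ be a sublinear gauge. Suppose that
\begin{equation*}
|b(t,s,x,y,\mu)-b(t,s,\tilde x,y,\tilde\mu)|\leq\lambda_{1}\big(t,s,|x-\tilde x|+\mathcal{W}_{p}(\mu,\tilde\mu)\big)
\end{equation*}
and that $\sigma$ satisfies the same bound with $\lambda_{2}$. If $a:=\|Y-\tilde Y\|_{p}>0$, then the two joint laws have distance at most $a$, and $\lambda_{i}(t,s,|Y-\tilde Y|+a)\leq\lambda_{i}(t,s,a)(1+|Y-\tilde Y|/a)$. Hence,~\eqref{eq:modulus} holds with the gauge $2\lambda$. The solutions that we construct are strong if $\mathbb{F}$ is taken to be the usual augmentation of the filtration generated by $\xi$, $\nu$ and $W$.
\end{Example}

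\subsection{Well-posedness with integrable moments}\label{se:2.4}

For $q\in[2,\infty]$ we use a global condition:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*, leftmargin=3em, start=3]
\item\label{co:3} An Osgood gauge $\lambda$ satisfies~\eqref{eq:modulus} for all $Y,\tilde Y\in\cL^{p}(\Omega,E)$, and $k_{0}\in L^{q}(I)$ for $k_{1}(t,s):=\|\B_{t,s}(0)\|_{p}$ and $k_{2}(t,s):=\|\Sigma_{t,s}(0)\|_{p}$. If $q<\infty$, then
\begin{equation}\label{eq:columns}
\lambda_{i}(\cdot,\cdot,1)\in\cK^{i}\cap\hat{\cK}_{\infty}^{i}\ \text{ for $i\in\{1,2\}$},\quad\text{and}\quad\lambda_{2}(\cdot,\cdot,1)\in\hat{\cK}^{2}\ \text{ if $q=2$.}
\end{equation}
\end{enumerate}

\begin{Theorem}\label{th:2}
Let $q\in[2,\infty]$, assume~\eqref{co:3} and let $\xi,\tilde\xi,X^{(0)}\in\cL^{q,p}$. Then~\eqref{eq:SVE} has exactly one solution $X^{\xi}$ in $\cL^{q,p}$, and the Picard sequence converges to it in this space. Moreover,~\eqref{eq:error} and~\eqref{eq:stability} hold, and the $L^{q}$-norms of the terms of both series decay geometrically.
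\end{Theorem}

\begin{Remark}
For linear gauges and $q=p>2$ this contains~\cite[Theorem~2.31]{Kal26}, with $\hat{\cK}^{i}$ relaxed to $\hat{\cK}_{\infty}^{i}$. For $p=2$ that theorem is stated without the requirement $\lambda_{i}\in\cK^{i}$, and we do not cover this case. Some additional hypothesis on the drift is in fact needed there. The kernel $g(t):=|t-T/2|^{-3/4}$ lies in $\hat{\cK}^{1}$, but an integrable solution of $x(t)=1+g(t)\int_{0}^{t}x(s)\dd s$ satisfies $x(t)\geq tg(t)$ and is not square-integrable.
\end{Remark}

\subsection{Necessity of the conditions}\label{se:2.5}

A \emph{convolution gauge} is a gauge with the identity as clock and $\lambda_{i}(t,s,a)=f_{i}(t-s,a)$ for finite functions $f_{1},f_{2}$. In this case,
\begin{equation}\label{eq:convolution}
\Phi_{\lambda}(h,a)=\int_{0}^{h}f_{1}(r,a)\dd r+w_{p}\bigg(\int_{0}^{h}f_{2}(r,a)^{2}\dd r\bigg)^{\frac12}\quad\text{for $h\leq T$,}
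\end{equation}
and so $\Phi_{\lambda}(0+,\cdot)=0$. Nothing beyond this integrability is assumed about the dependence on $r$.

\begin{Theorem}\label{th:3}
Let $\lambda$ be a sublinear convolution gauge with $f_{1}(\cdot,0+)=f_{2}(\cdot,0+)=0$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\tau_{\lambda,c}(0+,b)=\infty$ for all $b,c>0$.
\item For every $E$, equation~\eqref{eq:SVE} has exactly one solution in $\cL^{\infty,p}$ whenever $\xi\in\cL^{\infty,p}$, the bounds~\eqref{eq:modulus} hold with a multiple of $\lambda$ and the function $k_{0}$ of~\eqref{co:3} is essentially bounded.
\item Assertion~(ii) holds for $E=\Re$, $\xi=0$ and non-random coefficients that vanish at $Y=0$ and depend on $Y$ only through $\E[Y^{2}]$.
\item Assertion~(ii) holds for $E=\ell^{2}$, $\xi=0$, $\B_{t,s}(Y)=b(t,s,Y)$ and $\Sigma_{t,s}(Y)=\sigma(t,s,Y)$, where $b$ and $\sigma$ are Borel maps that vanish at $x=0$ and satisfy, for some $K>0$,
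\begin{align*}
|b(t,s,x)-b(t,s,y)|&\leq Kf_{1}(t-s,|x-y|),\\
|\sigma(t,s,x)-\sigma(t,s,y)|_{2}&\leq Kf_{2}(t-s,|x-y|).
\end{align*}
\end{enumerate}
\end{Theorem}

Since~(i) involves all $c$, it does not depend on the value of $w_{p}$, and hence not on $E$ or $p$.

\begin{Theorem}\label{th:4}
For a superlinear convolution gauge $l$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\tau_{l,c}(a,\infty)=\infty$ for all $a,c>0$.
\item For every $E$, equation~\eqref{eq:SVE} has a solution whenever $\xi\in\cL^{\infty,p}$, condition~\eqref{co:2} holds and~\eqref{eq:growth} is valid with $k_{i}\in\cK_{\infty}^{i}$ and a multiple of $l$.
\end{enumerate}
If~(i) fails, then~(ii) already fails for $E=\Re$, a constant $\xi$ and linear gauges $\lambda^{R}$.
\end{Theorem}

Without noise, the sufficient and the necessary condition for uniqueness differ only by a factor arbitrarily close to one.

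\begin{Corollary}\label{co:deterministic}
Let $\lambda$ be as in Theorem~\ref{th:3} with $f_{2}=0$, and consider essentially bounded solutions $u\geq0$ of $u(t)=\int_{0}^{t}f_{1}(t-s,u(s))\dd s$. If $\tau_{\lambda,c}(0+,\cdot)=\infty$ for some $c>1$, then $u=0$ is the only one. If $\tau_{\lambda,1}(0+,b)<\infty$ for some $b>0$, then there is another one.
\end{Corollary}

\begin{Example}[A critical constant]
Let $T\leq e^{-1}$, $\vartheta>0$, $f_{2}=0$ and
\begin{equation*}
f_{1}(r,a)=\frac{\vartheta\rho(a)}{r\log(r)^{2}},
\end{equation*}
where $\rho(a)=a\log\log(1/a)$ for $a\leq e^{-e}$ and $\rho(a)=a$ otherwise. The kernel lies in no space $L^{1+\delta}$, and $\Phi_{\lambda}(h,a)=\vartheta\rho(a)/\log(1/h)$ for $h\leq T$. If $c\vartheta<1$, then a step starting at $e^{-x}$ with $x\geq e$ lasts at least $x^{-c\vartheta}$ and multiplies the level by at most $\log x$. Thus,
\begin{equation*}
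\tau_{\lambda,c}(e^{-2x},e^{-x})\geq\frac{x\,(2x)^{-c\vartheta}}{\log\log(2x)}\to\infty\quad\text{as $x\uparrow\infty$.}
\end{equation*}
If $1<\kappa<\vartheta$, then $a_{n}:=\kappa^{-n}$ and the summable durations $h_{n}:=((n+1)\log\kappa)^{-\vartheta/\kappa}$ satisfy $\Phi_{\lambda}(h_{n},a_{n+1})=a_{n}$ for large $n$. So, uniqueness holds for $\vartheta<1$ and fails for $\vartheta>1$. In particular, no value $c<1$ could be admitted in the definition of an Osgood gauge.
\end{Example}

\section{General results on nonlinear Volterra inequalities}\label{se:3}

From now on we drop the indices $\lambda$ and $c$ when they are clear from the context.

\subsection{A Bihari inequality for arbitrary kernels}\label{se:3.1}

The idea is to extract from any solution of the inequality a chain that climbs as high and takes at most a fixed multiple of the time.

\begin{Proposition}\label{pr:Bihari}
For each $c>1$ there is $C\geq1$ with the following property. Let $\lambda$ be an Osgood or a non-explosive gauge with constant $c$, and let $\eps>0$. Then every essentially bounded Borel function $u\geq0$ with $u\leq\eps+N_{\lambda}(u)$ a.e.~satisfies
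\begin{equation*}
\tau_{\lambda,c}\big(C\eps,\|u\|_{L^{\infty}}\big)\leq CT,\quad\text{and hence}\quad\|u\|_{L^{\infty}}\leq\Theta_{\lambda}(\eps).
\end{equation*}
\end{Proposition}

\begin{proof}
Set $\theta:=c^{-1/2}$. We may replace $u$ by $u\vee\eps$. The function $U(x):=\esssup_{\varphi(t)\leq x}u(t)$ on $]0,T]$ is then increasing, left-continuous and at least $\eps$.

Suppose that $0=x_{0}\leq\dots\leq x_{n}=x$ and $u\leq\beta_{k}$ a.e.~on $\{x_{k-1}<\varphi\leq x_{k}\}$ for each $k$. If $\varphi(t)\leq x$, then the part of this set in $[0,t[$ lies in $I_{t,x-x_{k-1}}$. Splitting both integrals in $N(u)(t)$ and using the subadditivity of the square root, we get
\begin{equation}\label{eq:splitting}
U(x)\leq\eps+\sum_{k=1}^{n}\Phi(x-x_{k-1},\beta_{k}).
\end{equation}

\emph{Osgood gauges.} There is $r_{0}>0$ such that
\begin{equation}\label{eq:r0}
\Phi(r_{0},\eps)\leq\theta\eps.
\end{equation}
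Otherwise, sublinearity would give $c\,\Phi(h,a)\geq\sqrt{c}\,a$ for all $h>0$ and $a\in\,]0,\eps]$, and so $\tau(0+,\eps)=0$ by~\eqref{eq:geometric}.

Let $A:=2/(1-\theta)$, choose $m\in\N$ with $c^{m/2}\geq2A$ and put $g(x):=\tau(A\eps,U(x))$. We claim that $g(x)\leq2(m+1)x$ for all $x\in\,]0,T]$. This is trivial if $U(x)\leq A\eps$, so let $b:=U(x)>A\eps$.

From~\eqref{eq:splitting} with $n=1$ we obtain $\Phi(x,b)>\theta b$, whereas $\Phi(r_{0},b)\leq\theta b$ by~\eqref{eq:r0} and sublinearity. Repeated doubling of $r_{0}$ therefore yields $r\geq r_{0}$ with
\begin{equation}\label{eq:scale}
\Phi(r,b)\leq\theta b<\Phi(2r,b).
\end{equation}
We apply~\eqref{eq:splitting} with the partition points $x-jr$. The last interval contributes at most $\Phi(r,b)$, so that
\begin{equation*}
\sum_{j\geq1:\,jr<x}\Phi\big((j+1)r,U(x-jr)\big)\geq b-\eps-\theta b>\frac{b}{A}.
\end{equation*}
Hence, for some $j\geq1$ with $jr<x$, the $j$th term is at least $b':=2^{-j}b/A$. At most one step is then needed to reach $b'$, and
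\begin{equation*}
\tau(U(x-jr),b')\leq(j+1)r\leq2jr.
\end{equation*}
The lost factor $2^{j}A$ can be regained in a time of the same order. Indeed,~\eqref{eq:scale} and sublinearity give $c\,\Phi(2r,a)\geq\sqrt{c}\,a$ for $a\leq b$, and $c^{jm/2}\geq2^{j}A$. So, $\tau(b',b)\leq2jmr$ by~\eqref{eq:geometric}. Now~\eqref{eq:triangle} yields
\begin{equation*}
g(x)\leq g(x-jr)+2(m+1)jr.
\end{equation*}
As $r_{0}\leq jr<x$, the claim follows by induction on $\lceil x/r_{0}\rceil$. For $x=T$ it shows that any $C\geq A\vee2(m+1)$ works.\smallskip

\emph{Non-explosive gauges.} Here we split according to levels. Choose $A>1$ and $m\in\N$ such that
\begin{equation}\label{eq:weights}
\theta+A^{-1}+\sum_{j=1}^{\infty}A^{-\frac j2}<1,\quad m\geq4\quad\text{and}\quad c^{\frac m2}\geq A.
\end{equation}
For $i\in\N_{0}$ let $b_{i}:=A^{i}\eps$ and $y_{i}:=\sup\{y\in\,]0,T]\,|\,U(y)\leq b_{i}\}$, where $\sup\emptyset:=0$, and set $y_{-1}:=0$. By left-continuity, $u\leq b_{i}$ a.e.~on $\{\varphi\leq y_{i}\}$.

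Fix $\eta>0$ and let $i\geq1$ satisfy $b_{i}<U(T)$, so that $y_{i}<T$. For $x\in\,]y_{i},(y_{i}+\eta)\wedge T]$ we infer from~\eqref{eq:splitting} that
\begin{equation*}
b_{i}<U(x)\leq\frac{b_{i}}{A}+\Phi(x-y_{i},U(T))+\sum_{k=0}^{i}\Phi(y_{i}-y_{k-1}+\eta,b_{k}).
\end{equation*}
The second term on the right vanishes as $x\downarrow y_{i}$. By~\eqref{eq:weights}, there is $k\in\{0,\dots,i\}$ such that $h:=y_{i}-y_{k-1}+\eta$ satisfies
\begin{equation*}
\Phi(h,b_{k})\geq\theta b_{k}\ \text{ if $k=i$,}\qquad\Phi(h,b_{k})\geq A^{-\frac{i-k}{2}}b_{i}=A^{\frac{i-k}{2}}b_{k}\ \text{ if $k<i$.}
\end{equation*}
By superlinearity, these lower bounds for $\Phi(h,a)/a$ persist for all $a\geq b_{k}$. We use~\eqref{eq:geometric} with $\gamma=\sqrt c$ in the first case and $\gamma=A^{(i-k)/2}$ in the second. In both cases $\gamma^{m}\geq A^{i-k+1}$, and so
\begin{equation*}
\tau(b_{k},b_{i+1})\leq m(y_{i}-y_{k-1}+\eta).
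\end{equation*}
Since $\tau(b_{1},b_{k})=0$ for $k\leq1$, induction on $i$ and~\eqref{eq:triangle} give $\tau(b_{1},b_{i+1})\leq m(y_{i}+i\eta)$. If $U(T)>b_{1}$, we take the largest $i$ with $b_{i}<U(T)$ and let $\eta\downarrow0$ to obtain $\tau(A\eps,U(T))\leq mT$. If $U(T)\leq b_{1}$, this bound is trivial. So, any $C\geq A\vee m$ works.
\end{proof}

\subsection{Linearisation above a level}\label{se:3.2}

A sublinear gauge satisfies $\lambda_{i}(t,s,a+x)\leq\lambda_{i}(t,s,a)+x\lambda_{i}(t,s,\eps)/\eps$ for $a\geq\eps$ and $x\geq0$. By Minkowski's inequality,
\begin{equation}\label{eq:linearisation}
N(z+v)\leq N(z)+L_{\eps}v\quad\text{for $z\geq\eps$ and $v\geq0$.}
\end{equation}
In particular,
\begin{equation}\label{eq:affine}
N(v)\leq\Phi(T,1)+L_{1}v\quad\text{a.e.}
\end{equation}

\begin{Lemma}\label{le:majorants}
Let $\lambda$ be an Osgood gauge and $\eps>0$. Set $z_{0}:=\eps$ and $z_{n+1}:=\eps+N(z_{n})$. Then $z_{n}\leq\Theta(\eps)$ a.e.~for all $n\in\N_{0}$, and any a.e.~finite Borel functions $u,v\geq0$ satisfy
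\begin{equation*}
u\leq z_{n}+v\ \text{ a.e.}\quad\Rightarrow\quad\eps+N(u)\leq z_{n+1}+L_{\eps}v\ \text{ a.e.}
\end{equation*}
\end{Lemma}

\begin{proof}
By induction, $z_{n}$ is essentially bounded and $z_{n}\leq z_{n+1}=\eps+N(z_{n})$. So, Proposition~\ref{pr:Bihari} applies to $z_{n}$. The implication follows from~\eqref{eq:linearisation}.
\end{proof}

The powers of $L_{\eps}$ are handled by the classical device of exponential weights.

\begin{Lemma}\label{le:powers}
Let $\lambda$ be a sublinear gauge and $\eps>0$. Suppose that $q=\infty$ and $\Phi(0+,\eps)<\eps$, or that $q\in[2,\infty[$ and~\eqref{eq:columns} holds. Then there are $K>0$ and $\vartheta\in\,]0,1[$ such that
\begin{equation*}
\|L_{\eps}^{n}v\|_{L^{q}}\leq K\vartheta^{n}\|v\|_{L^{q}}\quad\text{for all $n\in\N_{0}$ and non-negative $v\in L^{q}(I)$.}
\end{equation*}
\end{Lemma}

\begin{proof}
For $\gamma>0$ let $\tilde Lv:=e^{-\gamma\varphi}L_{\eps}(e^{\gamma\varphi}v)$. It suffices to find $\gamma$ and $\vartheta<1$ such that $\|\tilde Lv\|_{L^{q}}\leq\vartheta\|v\|_{L^{q}}$, for then we may take $K=e^{\gamma T}$. We have
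\begin{equation*}
\tilde Lv(t)=\int_{0}^{t}\kappa_{1}(t,s)v(s)\dd s+w_{p}\bigg(\int_{0}^{t}\kappa_{2}(t,s)v(s)^{2}\dd s\bigg)^{\frac12}
\end{equation*}
with $\kappa_{i}(t,s):=(\eps^{-1}\lambda_{i}(t,s,\eps)e^{-\gamma(\varphi(t)-\varphi(s))})^{i}$. The number $r_{\gamma}:=\|\tilde L1\|_{L^{\infty}}$ is at most $(\Phi(h,\eps)+e^{-\gamma h}\Phi(T,\eps))/\eps$ for each $h>0$. Thus, $\limsup_{\gamma\uparrow\infty}r_{\gamma}\leq\Phi(0+,\eps)/\eps$, which settles the case $q=\infty$.

Let $q<\infty$. As $\lambda_{i}(\cdot,\cdot,\eps)\leq(1\vee\eps)\lambda_{i}(\cdot,\cdot,1)$, condition~\eqref{eq:columns} shows that $r_{\gamma}\to0$ and that $s_{i,\gamma}:=\esssup_{s}\int_{s}^{T}\kappa_{i}(t,s)\dd t$ is bounded in $\gamma$. If $q=2$, it also gives $s_{2,\gamma}\to0$. By Jensen's inequality and Fubini's theorem,
\begin{equation*}
\|\tilde Lv\|_{L^{q}}\leq\Big(r_{\gamma}^{1-1/q}s_{1,\gamma}^{1/q}+r_{\gamma}^{1-2/q}(w_{p}^{2}s_{2,\gamma})^{1/q}\Big)\|v\|_{L^{q}},
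\end{equation*}
and the factor tends to $0$ as $\gamma\uparrow\infty$.
\end{proof}

By~\eqref{eq:r0}, the hypothesis for $q=\infty$ holds for every Osgood gauge.

\section{Supplementary results on chains}\label{se:4}

\subsection{Infinite chains of finite duration}

\begin{Lemma}\label{le:infinite chains}
Let $\lambda$ be a gauge and $b,c>0$.
\begin{enumerate}[(i)]
\item If $\Phi(T,0+)=0$ and $\tau_{c}(0+,b)<\infty$, then there are levels $a_{n}\downarrow0$ and durations $h_{n}>0$ with $\sum_{n=0}^{\infty}h_{n}<T$ and $0<a_{n}\leq c\,\Phi(h_{n},a_{n+1})$ for all $n\in\N_{0}$.
\item If $\tau_{c}(b,\infty)<\infty$, then there are positive levels $a_{n}\uparrow\infty$ and durations $h_{n}>0$ with $\sum_{n=0}^{\infty}h_{n}<T$ and $a_{n+1}\leq c\,\Phi(h_{n},a_{n})$ for all $n\in\N_{0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Set $b_{0}:=b$ and choose $b_{k+1}\in\,]0,b_{k}/2]$ with $c\,\Phi(T,b_{k+1})\leq b_{k}$. A step that starts at or below $b_{k+1}$ ends at or below $b_{k}$. So, each step meets at most two of the intervals $]b_{k+1},b_{k}[$. Restricting chains from $b_{n}$ to $b_{0}$ to these intervals, we obtain
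\begin{equation*}
\sum_{k=0}^{n-1}\tau_{c}(b_{k+1},b_{k})\leq2\tau_{c}(b_{n},b_{0})\leq2\tau_{c}(0+,b).
\end{equation*}
For each $k$ take a chain from $b_{k+1}$ to $b_{k}$ that is optimal up to $2^{-k}$. Their concatenation has finite total duration, which becomes less than $T$ once finitely many steps are discarded.

(ii) We argue in the same way with $b_{0}:=b$ and $b_{k+1}:=2b_{k}\vee c\,\Phi(T,b_{k})$.
\end{proof}

\subsection{An integral test}

The doubling condition below holds with $D=2$ for every convolution gauge for which $f_{1}(r,a)$ and $f_{2}(r,a)$ decrease in $r$. It also holds for all fractional gauges.

\begin{Proposition}\label{pr:integral test}
Let $\lambda$ be a sublinear or superlinear gauge with $\Phi(2h,a)\leq D\Phi(h,a)$ for all $h,a>0$ and some $D>1$. Set $h_{c}(x):=\inf\{h>0\,|\,c\,\Phi(h,x)\geq x\}$. Then for $c>0$ and $0<a<b$,
\begin{equation*}
\frac{1}{\log D}\int_{a}^{b}h_{cD}(x)\,\frac{\mathrm{d}x}{x}\leq\tau_{c}(a,b)\leq\frac{1}{\log2}\int_{a/2}^{b}h_{c/4}(x)\,\frac{\mathrm{d}x}{x}.
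\end{equation*}
\end{Proposition}

\begin{proof}
The function $h_{c}$ is monotone and hence measurable. Consider a step of a $c$-chain from $y$ to $y'$ with duration $h$. If $x\geq y$ and $D^{-j}y'<x\leq D^{1-j}y'$ for some $j\in\N$, then
\begin{equation*}
cD\,\Phi(2^{-j}h,x)\geq cD^{1-j}\Phi(h,y)\geq D^{1-j}y'\geq x.
\end{equation*}
So, $h_{cD}(x)\leq2^{-j}h$, and summing over $j$ gives $\int_{y}^{y'}h_{cD}(x)x^{-1}\dd x\leq h\log D$. This proves the lower bound.

If $x\in[y/2,y]$ and $h>h_{c/4}(x)$, then $c\,\Phi(h,y)\geq4x\geq2y$. Thus, $\tau_{c}(y,2y)\leq h_{c/4}(x)$. We average over $x\in[y/2,y]$ with respect to $\mathrm{d}x/x$ and sum over all $y=2^{k}a<b$ with $k\in\N_{0}$ to get the upper bound.
\end{proof}

\section{Proofs of the preliminary and main results}\label{se:5}

\subsection{Proof for Volterra integrals}

\begin{proof}[Proof of Proposition~\ref{pr:integrals}]
The map $\zeta:=\mathbf{1}_{\{s<t\}}(U_{t,s},V_{t,s})$ has values in a separable space. So, it is $\mathcal{B}(I)\otimes\mathcal{A}_{0}$-measurable for a countably generated $\sigma$-field $\mathcal{A}_{0}\subset\mathcal{A}$. The Banach space
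\begin{equation*}
\mathcal{H}:=L^{1}(\mathcal{A}_{0},\mathrm{d}s\otimes\P;E)\times L^{2}(\mathcal{A}_{0},\mathrm{d}s\otimes\P;\cL_{2}(\ell^{2},E))
\end{equation*}
is separable. The map $J\to\mathcal{H}$, $t\mapsto\zeta_{t}$ is Borel, as its distance to any fixed element is measurable by Fubini's theorem. Hence, for each $n\in\N$ there is a Borel map $\zeta^{n}:J\to\mathcal{H}$ with countably many values and $\|\zeta_{t}^{n}-\zeta_{t}\|_{\mathcal{H}}\leq2^{-n}$ for all $t\in J$.

For each $\eta=(\eta^{1},\eta^{2})\in\mathcal{H}$ fix a continuous adapted version $\mathcal{I}(\eta)$ of $\int_{0}^{\cdot}\eta^{1}_{s}\dd s+\int_{0}^{\cdot}\eta^{2}_{s}\dd W_{s}$. Define $Z_{t}^{n}:=\mathcal{I}_{t}(\zeta_{t}^{n})$ for $t\in J$ and $Z_{t}^{n}:=0$ otherwise. This process is progressively measurable, and $\E[|Z_{t}^{n}-\mathcal{I}_{t}(\zeta_{t})|]\leq(1+w_{2})2^{-n}$ on $J$. So, $Z_{t}^{n}\to\mathcal{I}_{t}(\zeta_{t})$ a.s.~for every $t\in J$. We let $Z$ be the pointwise limit where it exists and $0$ elsewhere. The moment bound follows from Minkowski's inequality and~\eqref{eq:BDG}.
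\end{proof}

\subsection{Derivation of the solutions}

\begin{Lemma}\label{le:Picard}
Let $q\in[2,\infty]$ and $\lambda$ be an Osgood gauge that satisfies~\eqref{eq:columns} if $q<\infty$. Let $\mathcal{S}\subset\cL^{q,p}$ be closed and suppose that $\Psi$ maps $\mathcal{S}$ into $\cL^{q,p}$ with
\begin{equation}\label{eq:Psi}
\|\Psi(X)-\Psi(\tilde X)\|_{p}\leq N(\|X-\tilde X\|_{p})\quad\text{a.e.~for all $X,\tilde X\in\mathcal{S}$.}
\end{equation}
Then a Picard sequence that stays in $\mathcal{S}$ converges in $\cL^{q,p}$ to a solution and~\eqref{eq:error} holds. Any two solutions in $\mathcal{S}$ with data $\xi,\tilde\xi\in\cL^{q,p}$ satisfy~\eqref{eq:stability}, and they agree if $\xi=\tilde\xi$.
\end{Lemma}

\begin{proof}
Fix $\eps>0$ and set $u_{m,n}:=\|X^{(m+n)}-X^{(n)}\|_{p}$. Then $u_{0,0}=0$, and~\eqref{eq:Psi} gives $u_{m+1,0}\leq\Delta+N(u_{m,0})$ and $u_{m,n+1}\leq N(u_{m,n})$ a.e. By Lemma~\ref{le:majorants} and induction, first on $m$ with $n=0$ and then on $n$,
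\begin{equation}\label{eq:Cauchy}
u_{m,n}\leq z_{m+n}+\sum_{j=n}^{n+m-1}L_{\eps}^{j}\Delta\leq\Theta(\eps)+\sum_{j=n}^{\infty}L_{\eps}^{j}\Delta\quad\text{a.e.}
\end{equation}
Lemma~\ref{le:powers} now shows that $\limsup_{n\uparrow\infty}\sup_{m}\|u_{m,n}\|_{L^{q}}\leq T^{1/q}\Theta(\eps)$. Since $\Theta(0+)=0$, the sequence converges to some $X\in\mathcal{S}$. Along a subsequence, $\|X^{(m)}-X\|_{p}\to0$ a.e., and so~\eqref{eq:Cauchy} implies~\eqref{eq:error}. Moreover,~\eqref{eq:Psi} and Lemma~\ref{le:majorants} give
\begin{equation*}
\|X^{(n+1)}-\xi-\Psi(X)\|_{p}\leq\Theta(\eps)+L_{\eps}\big(\|X^{(n)}-X\|_{p}\big)\quad\text{a.e.}
\end{equation*}
Taking $L^{q}$-norms and letting $n\uparrow\infty$ and then $\eps\downarrow0$, we see that $X$ is a solution.

For two solutions $X,\tilde X\in\mathcal{S}$ put $u:=\|X-\tilde X\|_{p}$ and $g:=(\|\xi-\tilde\xi\|_{p}-\eps)^{+}$. Then $u\leq g+\eps+N(u)$ a.e. Starting from $u\leq z_{0}+u$, Lemma~\ref{le:majorants} yields inductively that $u\leq z_{n}+\sum_{j<n}L_{\eps}^{j}g+L_{\eps}^{n}u$ a.e. The last term tends to $0$ a.e., since its $L^{q}$-norms are summable by Lemma~\ref{le:powers}. This proves~\eqref{eq:stability}. If $\xi=\tilde\xi$, then $u\leq\Theta(\eps)$ for all $\eps>0$, and so $u=0$ a.e.
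\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By~\eqref{eq:growth} and Proposition~\ref{pr:integrals}, $\Psi$ maps $\cL^{\infty,p}$ into itself and satisfies $\|\Psi(X)\|_{p}\leq k_{0}+N_{l}(\|X\|_{p})$ a.e. Hence, the essentially bounded function $v_{n}:=\max_{j\leq n}\|X^{(j)}\|_{p}$ obeys $v_{n}\leq\eps_{0}+N_{l}(v_{n})$ a.e. The same inequality holds for $\|X\|_{p}$ if $X$ is any solution in $\cL^{\infty,p}$ with datum $\xi$ or $\tilde\xi$.

By Proposition~\ref{pr:Bihari}, the Picard sequence and all these solutions lie in the closed ball $\mathcal{S}$ of radius $R$ in $\cL^{\infty,p}$. On this ball,~\eqref{eq:Psi} holds for $\lambda=\lambda^{R}$, due to~\eqref{co:2} and Proposition~\ref{pr:integrals}. So, Lemmas~\ref{le:Picard} and~\ref{le:powers} give all assertions except~(iii).

Under the hypothesis of~(iii), the set $J$ in the definition of $\Psi(X^{\xi})$ is all of $I$. Thus, $\hat X:=\xi+\Psi(X^{\xi})$ has finite $p$th moments at all times and equals a.s., for every $t$, the right-hand side of~\eqref{eq:SVE} formed with $X^{\xi}$. As $\hat X$ is a weak modification of $X^{\xi}$, admissibility allows us to replace $X^{\xi}$ by $\hat X$ in both integrals.
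\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $X\in\cL^{q,p}$. By~\eqref{eq:modulus} with $\tilde Y=0$ and~\eqref{eq:affine}, the function $M$ of Proposition~\ref{pr:integrals} belonging to $\Psi(X)$ is a.e.~at most $k_{0}+\Phi(T,1)+L_{1}(\|X\|_{p})$. This lies in $L^{q}(I)$ by Lemma~\ref{le:powers}. So, $\Psi$ maps $\cL^{q,p}$ into itself and satisfies~\eqref{eq:Psi}, and Lemmas~\ref{le:Picard} and~\ref{le:powers} apply with $\mathcal{S}=\cL^{q,p}$.
\end{proof}

\subsection{Construction of the counterexamples}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Since $\tau_{K\lambda,2}=\tau_{\lambda,2K}$, assertion~(i) makes every multiple of $\lambda$ an Osgood gauge. So,~(ii) follows from Theorem~\ref{th:2} with $q=\infty$. Assertions~(iii) and~(iv) are special cases of~(ii), the latter by the estimate in Example~\ref{ex:pointwise}. We now assume that $\tau_{c}(0+,b)<\infty$ for some $b,c>0$ and disprove~(iii) and~(iv).\smallskip

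\emph{A subsolution.} Dominated convergence in~\eqref{eq:convolution} gives $\Phi(T,0+)=0$. Take $(a_{n})$ and $(h_{n})$ from Lemma~\ref{le:infinite chains}(i), and set $t_{n}:=\sum_{k\geq n}h_{k}$, $J_{0}:=[t_{0},T]$ and $J_{n}:=[t_{n},t_{n-1}[$ for $n\in\N$. Define $\psi:=a_{n}$ on $J_{n}$. If $t\in J_{n}$, then $\psi\geq a_{n+1}$ on $[t-h_{n},t]$, and so
\begin{equation}\label{eq:subsolution}
cN(\psi)(t)\geq c\,\Phi(h_{n},a_{n+1})\geq a_{n}=\psi(t).
\end{equation}
Put $K:=2c(1+w_{p}^{2})^{1/2}$ and $g_{i}(t,s):=Kf_{i}(t-s,\psi(s))$ for $0<s<t$. For all other $(t,s)$ the coefficients below are set to zero. By the Cauchy--Schwarz inequality in $\Re^{2}$ and~\eqref{eq:subsolution},
\begin{equation}\label{eq:second moment}
m(t):=\bigg(\int_{0}^{t}g_{1}(t,s)\dd s\bigg)^{2}+\int_{0}^{t}g_{2}(t,s)^{2}\dd s\geq\frac{K^{2}N(\psi)(t)^{2}}{1+w_{p}^{2}}\geq4\psi(t)^{2}.
\end{equation}
Let $\chi_{s}(x):=1\wedge(x/\psi(s))$ for $x\geq0$. Using monotonicity if $|x-y|\geq\psi(s)$ and sublinearity otherwise, we find that
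\begin{equation}\label{eq:cutoff}
g_{i}(t,s)|\chi_{s}(x)-\chi_{s}(y)|\leq Kf_{i}(t-s,|x-y|).
\end{equation}

\emph{Failure of~(iii).} The coefficients of the scalar equation
\begin{equation*}
X_{t}=\int_{0}^{t}g_{1}(t,s)\chi_{s}(\|X_{s}\|_{2})\dd s+\int_{0}^{t}g_{2}(t,s)\chi_{s}(\|X_{s}\|_{2})\dd W_{s}^{(1)}
\end{equation*}
are admissible by Fubini's theorem and satisfy~\eqref{eq:modulus} with $K\lambda$ by~\eqref{eq:cutoff}. The zero process is a solution. The Gaussian process obtained on replacing $\chi_{s}$ by $1$ lies in $\cL^{\infty,p}$, as $\psi\leq a_{0}$. Its second moment is $m\geq\psi^{2}$, so it is a solution too.\smallskip

\emph{Failure of~(iv).} We spread the noise over so many directions that the norm of the state is close to its $L^{2}$-norm. Let $(e_{j})_{j\in\N}$ be the standard basis of $\ell^{2}$ and $Q_{d}x:=d^{-1/2}\sum_{j=1}^{d}x_{j}e_{j+1}$, so that $|Q_{d}|_{2}=1$. For an increasing sequence $(d_{n})_{n\in\N_{0}}$ in $\N$, to be chosen below, let $d(s):=d_{n}$ on $J_{n}$ and
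\begin{equation*}
b(t,s,x):=g_{1}(t,s)\chi_{s}(|x|)e_{1},\quad\sigma(t,s,x):=g_{2}(t,s)\chi_{s}(|x|)Q_{d(s)}.
\end{equation*}
By~\eqref{eq:cutoff}, these maps are as required in~(iv), and the zero process is a solution.

For $n\in\N_{0}$ consider the modified equation in which $\chi_{s}$ is replaced by $1$ for all $s\in\bigcup_{k\geq n}J_{k}$. Its coefficients are Lipschitz continuous with the kernels $Kf_{i}(t-s,a_{n})/a_{n}$. By Theorem~\ref{th:2} and Example~\ref{ex:linear}, it has a unique solution $X^{[n]}$ in $\cL^{\infty,p}$. The process $G:=X^{[0]}$ is Gaussian, and $X_{t}^{[n]}=G_{t}$ a.s.~for a.e.~$t\in J_{n}$.

For a.e.~$t$ we have $\E[|G_{t}|^{2}]=m(t)$, and the first coordinate of $G_{t}$ is deterministic. The others are independent centred Gaussian variables whose variances $v_{j}$ have sum at most $m(t)$. Moreover, $v_{j}\leq m(t)/d(t)$, since $d(s)\geq d(t)$ for $s\leq t$. So, the variance of $|G_{t}|^{2}$ is $2\sum_{j}v_{j}^{2}\leq2m(t)^{2}/d(t)$. By~\eqref{eq:second moment} and Chebyshev's inequality,
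\begin{equation}\label{eq:concentration}
\|1-\chi_{t}(|G_{t}|)\|_{p}^{p}\leq\P\big(|G_{t}|^{2}<m(t)/4\big)\leq\frac{4}{d(t)}.
\end{equation}

The coefficients of the $(n+1)$st equation are also Lipschitz continuous with the kernels $Kf_{i}(t-s,a_{n})/a_{n}$, because $\psi\geq a_{n}$ on $J_{0}\cup\dots\cup J_{n}$. They differ from those of the $n$th equation only for $s\in J_{n}$, where $X^{[n]}$ agrees with $G$. Hence, by~\eqref{eq:concentration}, the function $u_{n}:=\|X^{[n+1]}-X^{[n]}\|_{p}$ satisfies
\begin{equation*}
u_{n}\leq K\Phi(T,a_{n})\Big(\frac{4}{d_{n}}\Big)^{\frac1p}+L_{K\lambda,a_{n}}u_{n}\quad\text{a.e.}
\end{equation*}
Iterating this and using Lemma~\ref{le:powers}, we get $\|u_{n}\|_{L^{\infty}}\leq K_{n}d_{n}^{-1/p}$ with a constant $K_{n}$ that does not depend on the sequence $(d_{k})$. We choose this sequence such that $\sum_{n=0}^{\infty}K_{n}d_{n}^{-1/p}\leq a_{0}$. Then $(X^{[n]})$ converges in $\cL^{\infty,p}$ to some $X$, and $\|X_{t}\|_{p}\geq\|G_{t}\|_{2}-a_{0}\geq a_{0}$ for a.e.~$t\in J_{0}$.

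It remains to see that $X$ is a solution. Let $\Psi$ belong to $b$ and $\sigma$. The $n$th equation was modified only where $\psi\leq a_{n}$, and~\eqref{eq:modulus} holds with $2K\lambda$ by Example~\ref{ex:pointwise}. Therefore,
\begin{equation*}
\|X^{[n]}-\Psi(X)\|_{\infty,p}\leq K\Phi(T,a_{n})+2K\Phi\big(T,\|X^{[n]}-X\|_{\infty,p}\big),
\end{equation*}
which tends to $0$, as $\Phi(T,0+)=0$. So, $X$ is a non-zero solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Under~(i), every multiple of $l$ is non-explosive, and~(ii) follows from Theorem~\ref{th:1}. Conversely, let $\tau_{l,c}(a,\infty)<\infty$ for some $a,c>0$ and take $(a_{n})$ and $(h_{n})$ from Lemma~\ref{le:infinite chains}(ii). Write $l_{i}(t,s,x)=f_{i}(t-s,x)$ and set
\begin{equation*}
\tilde f_{i}(r,x):=2\int_{1/2}^{1}f_{i}(r,xy)\dd y,
\end{equation*}
which increases in $x$ and lies between $f_{i}(r,x/2)$ and $f_{i}(r,x)$. By superlinearity, it is continuous at $x=0$. For $x>0$ it equals $\frac2x\int_{x/2}^{x}f_{i}(r,y)\dd y$, so it is locally absolutely continuous with derivative at most $2f_{i}(r,x)/x$. Hence, $\tilde f_{i}(r,\cdot)$ is Lipschitz continuous on $[0,R]$ with constant $2f_{i}(r,R)/R$. With $K:=2c(1+w_{p}^{2})^{1/2}$, the equation
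\begin{equation*}
X_{t}=2a_{0}+K\int_{0}^{t}\tilde f_{1}(t-s,\|X_{s}\|_{2})\dd s+K\int_{0}^{t}\tilde f_{2}(t-s,\|X_{s}\|_{2})\dd W_{s}^{(1)}
\end{equation*}
thus satisfies~\eqref{co:2} with linear gauges and~\eqref{eq:growth} with $Kl$.

Suppose that $X$ is a solution. The integrands are deterministic, and computing second moments as in~\eqref{eq:second moment} shows that $v:=\|X\|_{2}/2$ satisfies $v\geq a_{0}\vee cN_{l}(v)$ a.e. By~\eqref{eq:convolution} and induction, $v\geq a_{n}$ a.e.~on $[h_{0}+\dots+h_{n-1},T]$ for all $n\in\N$. As $\sum_{n}h_{n}<T$, the function $v$ is infinite on a set of positive measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:deterministic}]
The first claim follows from Proposition~\ref{pr:Bihari} on letting $\eps\downarrow0$. For the second,~\eqref{eq:subsolution} with $c=1$ provides a bounded function $\psi>0$ on $]0,T]$ with $\psi\leq N(\psi)$. The iterates $N^{n}(\psi)$ increase, and they are bounded in $L^{\infty}(I)$ by~\eqref{eq:affine} and Lemma~\ref{le:powers}. The function $f_{1}(r,\cdot)$ is continuous on $]0,\infty[$, as it increases while $f_{1}(r,a)/a$ decreases. By monotone convergence, the limit of the iterates is a solution that dominates $\psi$.
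\end{proof}

\end{document}
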